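# A short proof of Torricelli's theorem on model projective twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Torricelli constructed symplectomorphisms $\varphi$ of $T^*\mathbb{RP}^2$ and $T^*\mathbb{CP}^2$ by lifting a Dehn twist in the base of a Lefschetz fibration. She proved that the first is isotopic to a nonzero power of the projective twist, and that the second has infinite order. We reprove both results without computing the Floer cohomology of a pair of thimbles. In the real case we use a mod 2 intersection number. In the complex case we follow the degrees of the points where one thimble meets the zero section. We also show that the power in the real case is $\pm1$.

## 1. Results

Let $Q$ be $\mathbb{RP}^2$ or $\mathbb{CP}^2$. Let $\tau\in\mathrm{Symp}_c(T^*Q)$ be the projective twist [S1], which preserves the zero section. Let $\varphi\in\mathrm{Symp}_c(T^*Q)$ be Torricelli's map, recalled in §2. All isotopies of maps are compactly supported.

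**Theorem A** (Torricelli [T, Theorems 1 and 2]).

- **(R)** If $Q=\mathbb{RP}^2$, then $\varphi$ is symplectically isotopic to $\tau^k$ for some $k\ne0$.
- **(C)** If $Q=\mathbb{CP}^2$, then $\varphi$ has infinite order in $\pi_0\mathrm{Symp}_c(T^*Q)$.

**Previous work.** The only proof I know in the literature is Torricelli's. It studies $HF(\varphi^N\Delta,\Delta')$ for two thimbles. For (C), she shows that the vanishing cycles meet cleanly in circles, using a Morse–Bott fibration of the affine flag threefold and a bifibration. She then applies Poźniak's theorem and the Maydanskiy–Seidel spectral sequence, which collapses by a grading computation. For (R), she combines a Floer computation with the following theorem, which we also use.

**Evans's theorem** [E]. *The group $\pi_0\mathrm{Symp}_c(T^*\mathbb{RP}^2)$ is infinite cyclic, generated by $\tau$.*

**What is new.** Our proof that $k\neq0$ is purely topological (§3). Our proof of (C) needs no description of the fibre, no knowledge of how vanishing cycles intersect, no Morse–Bott Floer theory and no spectral sequence (§4). We also obtain a stronger statement, whose second half was expected but not proved in [T, §8.1].

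**Theorem B.** *If $Q=\mathbb{RP}^2$, then $\varphi$ is not even smoothly isotopic to the identity, and $k=\pm1$.*

Two ideas in §4 are due to Seidel. The first is that a full turn of the base shifts the grading of a thimble, and that a closed Lagrangian detects this. He used it for cotangent bundles of spheres [S3, Proposition 9.4], building on [S1]. The second is the pole count in Lemma 2, from [S2, (19b)], which also appears in [T]. The point of §4 is that these two ideas suffice for (C), and both arguments are given in full.

From [T] we take only the construction of the fibration and of $\varphi$. We do not address her conjecture that $\varphi$ is the projective twist in the complex case.

## 2. The map $\varphi$

The two cases come from the following data. In both, $K_X^{\otimes2}\cong\mathcal L^{-d}$.

| $Q$ | $X$ | $\mathcal L$ | $n=\dim_{\mathbb R} Q$ | $d$ |
|---|---|---|---|---|
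| $\mathbb{RP}^2$ | $\mathbb{CP}^2$ | $\mathcal O(2)$ | 2 | 3 |
| $\mathbb{CP}^2$ | $\mathbb{CP}^2\times\mathbb{CP}^2$ | $\mathcal O(1,1)$ | 4 | 6 |

Let $s_0,s_\infty\in H^0(\mathcal L)$ span a Lefschetz pencil, with base locus $B$ and members $\Sigma_z=\{s_0=zs_\infty\}$ for $z\in\mathbb{CP}^1$. Three members are singular, and $\Sigma_\infty$ is smooth. Put $M_z=\Sigma_z\setminus B$. For $z\neq\infty$, the Kähler potential $-\log\|s_\infty\|^2$ gives $M_z$ an exact symplectic structure.

The exact Lefschetz fibration $\pi:E\to D$ is the map $s_0/s_\infty$ over a large closed disc $D$ centred at $0$, with a neighbourhood of $B$ removed. The symplectic form is adjusted so that the fibration is a product on a collar of the fibres' boundaries, and so that the global monodromy preserves the vanishing cycles. These adjustments change the connection and add area from the base. Each fibre keeps the exact symplectic structure of $M_z$, and the form stays Kähler near the critical points.

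The space $E$ is a Liouville domain with corners, with completion $T^*Q$. Using the Liouville flow, we regard $Q$ as a Lagrangian in the interior of $E$. In the same way we regard $\tau$, and all compactly supported isotopies, as supported in the interior of $E$.

Let $D_0\subset D$ be a smaller concentric disc with the critical values in its interior. The base twist is
$$b(z)=e^{2\pi i\beta(|z|)}z,\qquad \beta=0\text{ near }D_0,\qquad\beta=1\text{ near }\partial D.$$
To construct $\varphi$, one lifts $b$ by parallel transport, undoes the global monodromy by a fibre-preserving map, and corrects the result in the product collar [T, §7.1]. Thus $\varphi$ is the identity near $\partial E$, and $\pi\circ\varphi=b\circ\pi$ outside the collar.

For a vanishing path $\gamma$ from a critical value to $\partial D$, let $\Delta_\gamma$ be its thimble. We call its intersections with the regular fibres its *slices*. They are exact Lagrangian spheres.

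**Lemma 1.** $\varphi(\Delta_\gamma)=\Delta_{b\gamma}$.

*Proof.* The collar is invariant under parallel transport and contains no critical point, so thimbles avoid it. Hence $\varphi(\Delta_\gamma)$ is a Lagrangian disc in $\pi^{-1}(b\gamma)$. A Lagrangian in a hypersurface is tangent to the characteristic direction, which here is the horizontal one. So the slices of $\varphi(\Delta_\gamma)$ are spheres related by parallel transport, and they shrink to the critical point. They are therefore the vanishing cycles of $b\gamma$. ∎

This is the only property of the compactly supported map $\varphi$ that we use. It would even suffice to have it up to Lagrangian isotopy fixed near $\partial E$. The proofs therefore hold for all choices made in the construction.

Fix disjoint vanishing paths $\gamma_0,\gamma_1,\gamma_2$, one for each critical value, which leave $D_0$ once and are radial afterwards. Write $\Delta_i=\Delta_{\gamma_i}$.

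## 3. The real case

Here $B$ consists of four points. The singular conics are the three pairs of lines through $B$, and they split $B$ into two pairs in the three possible ways. Each slice of a thimble separates $B$ in the same way as the corresponding singular conic. This is clear near the node, and persists along the path by continuity.

The double cover of $\mathbb{CP}^2$ branched along $\Sigma_\infty$ restricts to an unbranched cover $\widetilde E\to E$. Thimbles are discs, so they lift to $\widetilde E$. Lifts of $\Delta_0$ and $\Delta_1$ are disjoint.

**Claim.** *Any lifts of $\Delta_0$ and $\varphi(\Delta_1)=\Delta_{b\gamma_1}$ have odd intersection number.*

*Proof.* The path $b\gamma_1$ winds once around $D\setminus D_0$. So it crosses $\gamma_0$ an odd number of times, transversally if the rays are generic. It suffices to show that over each crossing $z$, lifts of the two slices $V,V'$ have odd intersection number.

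We compute this number in the double cover of the sphere $\Sigma_z$, which is branched at $B$. Label the base points so that $V$ bounds a disc containing just $p_1,p_2$, and $V'$ bounds a disc containing just $p_1,p_3$.

The first disc is covered by an annulus. Its boundary circles are the two lifts of $V$, and its core is the preimage of an arc from $p_1$ to $p_2$. So each lift of $V$ is homologous mod 2 to that preimage. Likewise, each lift of $V'$ is homologous to the preimage of an arc from $p_1$ to $p_3$.

For generic arcs, these two closed curves cross once over $p_1$, and twice over every other crossing of the arcs. The total is odd. ∎

A smooth isotopy from the identity to $\varphi$ would move $\Delta_1$ to $\varphi(\Delta_1)$ while fixing it near $\partial E$. This isotopy of discs would lift to $\widetilde E$ and preserve the mod 2 intersection number with a lift of $\Delta_0$. That contradicts the Claim.

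So $\varphi$ is not smoothly isotopic to the identity. With Evans's theorem, this proves **(R)** and the first half of Theorem B. ∎

## 4. The complex case

We keep $d$ general, since §5 uses the same argument with $d=3$.

### Gradings

A quadratic volume form $\eta$ is a nowhere vanishing section of the square of the canonical bundle. The *phase* of a Lagrangian plane with basis $v_1,\dots,v_n$ is
$$\frac1{2\pi}\arg\eta\big((v_1\wedge\dots\wedge v_n)^{\otimes2}\big)\in\mathbb R/\mathbb Z.$$
A *grading* of a Lagrangian is a continuous lift of its phase to $\mathbb R$.

We use only the basic properties of graded Floer cohomology over $\mathbb Z/2$ (see [S1, §2], [S2] and [MS, §3]). Let $L$ be a closed graded exact Lagrangian in the interior of a Liouville domain. Let $A$ be another one or, if the domain is $E$, a graded Lagrangian disc that coincides with a thimble near $\partial E$.

- **(F1)** If $A$ is transverse to $L$, then $HF^*(A,L)$ is the cohomology of a complex with basis $A\cap L$. The degree of a point depends only on the two graded tangent planes, and is preserved by graded symplectomorphisms. Lowering the grading of $A$ by $m$, or raising that of $L$ by $m$, raises all degrees by $m$.
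- **(F2)** $HF^*(A,L)$ is unchanged when $A$ moves through graded Lagrangians of the same kind.
- **(F3)** $HF^*(L,L)\cong H^*(L)$.

Take $\eta=s_\infty^{-d}$, viewed as a section of $K_X^{\otimes2}$. At regular points of $\pi$, write $\eta=\eta_z\otimes d\pi^2$, where $\eta_z$ is a quadratic volume form on $M_z$.

Give $E$ the compatible almost complex structure that is the original one on the fibres and is lifted from $D$ on the horizontal spaces. The formula $\eta_z\otimes d\pi^2$ then defines a quadratic volume form on $E$, equal to $\eta$ near the critical points. We use it for all gradings in $E$. Since $\pi_1(Q)$ is finite, $Q$ is exact and admits a grading, which we fix.

### One turn shifts the grading by $d-2$

Let $\gamma$ be one of the $\gamma_i$, and let $N\geq0$. By Lemma 1, $\Delta_{b^N\gamma}=\varphi^N\Delta_\gamma$. This thimble coincides with $\Delta_\gamma$ both over $D_0$ and near $\partial E$.

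**Lemma 2.** *Grade these two thimbles so that they agree over $D_0$. Then near $\partial E$ the grading of $\Delta_{b^N\gamma}$ exceeds that of $\Delta_\gamma$ by $N(d-2)$.*

*Proof.* The form $\eta$ has a pole of order $d$ along $\Sigma_\infty$, and $dz^2$ has a pole of order $4$ at $\infty$. Hence $\eta_z'=z^{4-d}\eta_z$ extends to a family of quadratic volume forms on the fibres $M_z$ over the whole disc $U=\mathbb{CP}^1\setminus\operatorname{int}D_0$.

The tangent space of a thimble over a path $c(t)$ is spanned by that of its slice $V_t$ and a lift of $\dot c(t)$. So over $U$ its phase is
$$\big(\text{phase of }V_t\text{ for }\eta'\big)+\frac{(d-4)\arg c(t)+2\arg\dot c(t)}{2\pi}.\tag{1}$$
Between $\partial D_0$ and $\partial D$, each of $\arg c$ and $\arg\dot c$ gains $2\pi N$ more along $b^N\gamma$ than along $\gamma$. The second term of (1) therefore contributes $N(d-4)+2N=N(d-2)$ to the difference of gradings.

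It remains to show that the first term contributes nothing. The slices of the two thimbles agree over $\partial D_0$ and over $\partial D$. Together they form a loop of exact Lagrangian spheres in fibres over $U$. Going around this loop changes an $\eta'$-grading by some integer $m$, and we must show that $m=0$.

Move the loop radially into the single fibre $M_\infty$, by parallel transport for the Kähler form. This homotopy does not change $m$. We check that it is defined and preserves exactness.

- On the blow-up of $X$ along $B$, the fibres are compact. The sections $\{p\}\times\mathbb{CP}^1$, for $p\in B$, lie in the kernel of the pulled-back Kähler form, so they are horizontal. Thus parallel transport is defined on $\Sigma_z$ and fixes $B$.
- On each fibre over $U\setminus\{\infty\}$, the potential $-\log\|s_\infty\|^2$ differs by a constant from $-\log\|s_0\|^2$, which is smooth along $M_\infty$. So the fibrewise Liouville forms over $U$ are restrictions of a single primitive of the Kähler form, and parallel transport is exact.

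We obtain a loop of exact Lagrangian spheres in the Stein manifold $M_\infty$, based at some $V$, which shifts the grading of $V$ by $m$. By (F1)–(F3), $H^*(V)\cong H^{*+m}(V)$. Hence $m=0$. ∎

### The zero section detects the shift

**Lemma 3.** *Some $\Delta_i$ has odd intersection number with $Q$.*

*Proof.* Let $I\subset\partial D$ be an arc containing the endpoints of the $\gamma_i$. By classical Lefschetz theory [L], the three thimbles span $H_n(E,\pi^{-1}(I);\mathbb Z/2)$. So the image of $[Q]$ in $H_n(E,\partial E;\mathbb Z/2)$ is a sum of some of the $[\Delta_i]$. But $Q\cdot Q\equiv\chi(Q)\equiv1\pmod2$. ∎

Call this thimble $\Delta=\Delta_\gamma$ and grade it. After a small Hamiltonian perturbation of $Q$, and the corresponding conjugation of $\tau$, the intersection $\Delta\cap Q$ is transverse. Choose $C$ so that its points have degrees in $[-C,C]$.

For a symplectomorphism $\psi$ supported in the interior of $E$, grade $\psi\Delta$ to agree with $\Delta$ near $\partial E$, and put
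$$\mathcal H(\psi)=HF^*(\psi\Delta,Q).$$
By (F2), this graded vector space depends only on the symplectic isotopy class of $\psi$.

**Proposition 4.** *For every $N\geq0$, the space $\mathcal H(\varphi^N)$ is nonzero and lies in degrees within $C$ of $N(d-2)$.*

*Proof.* By Lemmas 1 and 2, $\varphi^N\Delta$ is the thimble $\Delta_{b^N\gamma}$, with a grading that is $N(d-2)$ lower than that of $\Delta$ over $D_0$.

Slide the spiral of $b^N\gamma$ outwards, by deforming $\beta$ until it vanishes near a concentric disc containing $D_0\cup\pi(Q)$. This moves the thimble by an isotopy that is constant over $D_0$, and by (F2) it does not change Floer cohomology with $Q$.

Near $Q$, the resulting thimble is $\Delta$ with its grading lowered by $N(d-2)$. By (F1), its Floer complex has basis $\Delta\cap Q$, with all degrees raised by $N(d-2)$. The complex has odd dimension, so its cohomology is nonzero. ∎

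**Proof of (C).** Suppose that $\varphi^r$ is isotopic to the identity for some $r>0$. Then $\mathcal H(\varphi^{jr})\cong\mathcal H(\mathrm{id})$ for all $j\geq0$. By Proposition 4 with $d=6$, this nonzero space lies in degrees within $C$ of both $0$ and $4jr$. That is impossible for large $j$. ∎

This completes the proof of Theorem A.

## 5. The exponent is $\pm1$

Let $Q=\mathbb{RP}^2$, so that $d-2=1$ and $\varphi$ is isotopic to $\tau^k$. Since $H^1(E,\partial E;\mathbb Z)=0$, the twist $\tau$ has a unique grading that is trivial near $\partial E$ [S1, Remark 2.5]. As $\tau(Q)=Q$, it raises the grading of $Q$ by some integer $\sigma$.

By (F1), $\tau^j$ maps $\Delta\cap Q$ bijectively to $\tau^j\Delta\cap Q$ and lowers degrees by $j\sigma$. So $\mathcal H(\tau^{kN})$ lies in degrees within $C$ of $-kN\sigma$.

This space is isomorphic to $\mathcal H(\varphi^N)$, which is nonzero and lies in degrees within $C$ of $N$. Thus $N|1+k\sigma|\leq2C$ for all $N\geq0$. Hence $k\sigma=-1$, and $k=\pm1$. This completes the proof of Theorem B. ∎

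## References

[E] J. D. Evans, *Symplectic mapping class groups of some Stein and rational surfaces*, J. Symplectic Geom. 9 (2011); arXiv:0909.5622.

[L] K. Lamotke, *The topology of complex projective varieties after S. Lefschetz*, Topology 20 (1981).

[MS] M. Maydanskiy and P. Seidel, *Lefschetz fibrations and exotic symplectic structures on cotangent bundles of spheres*, J. Topol. 3 (2010); arXiv:0906.2230.

[S1] P. Seidel, *Graded Lagrangian submanifolds*, Bull. Soc. Math. France 128 (2000); arXiv:math/9903049.

[S2] P. Seidel, *Fukaya categories and Picard–Lefschetz theory*, European Mathematical Society, 2008.

[S3] P. Seidel, *Exotic iterated Dehn twists*, Algebr. Geom. Topol. 14 (2014); arXiv:1305.4615.

[T] B. C. Torricelli, *Model projective twists and generalised lantern relations*, arXiv:2008.02758. See also her PhD thesis, *Projective twists and the Hopf correspondence*, University of Cambridge.
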